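\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=30truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}_{M,\mathcal{K}}}

\title[The singularity of the torsion invariant]{The singularity of the torsion invariant of $K3^{[2]}$-type manifolds with involution: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Imaike's theorem that the analytic torsion invariant of $K3^{[2]}$-type manifolds with antisymplectic involution has algebraic singularities. Along a pencil whose members carry Ricci-flat metrics, the relevant combination of Quillen metrics is computed exactly. The only asymptotic analysis left is an elementary estimate for integrals of holomorphic volume forms.
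\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

In \cite{I1}, Imaike used equivariant analytic torsion to define an invariant $\tau_{M,\mathcal K}$ of $K3^{[2]}$-type manifolds with antisymplectic involution. The main theorem of \cite{I2} says that its singularity along the discriminant is algebraic. That theorem is the basis of his comparison of $\tau_{M,\mathcal K}$ with Yoshikawa's invariant \cite{Y1} of 2-elementary K3 surfaces. The purpose of this paper is to prove it more simply.

The usual approach to such statements treats each analytic torsion separately, using a metric restricted from the total space of a degeneration. The singularity of the Quillen metric is found from the immersion formula by resolving the Gauss map and expanding fiber integrals (Bismut \cite{B2}, Yoshikawa \cite{Y2}). The singularity of the $L^2$-metric is found from limit Hodge structures (Eriksson--Freixas i Montplet--Mourougane \cite{EFM2}). The paper \cite{I2} and its appendix by Yoshikawa develop equivariant versions of both steps. For more recent results in this direction, see \cite{Y3} and \cite{EF}.

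\medskip

We first state the theorem. By Joumaah \cite{J}, the deformation type of a $K3^{[2]}$-type manifold with antisymplectic involution $(X,\iota)$ is described by a lattice $M$ and a chamber $\mathcal K$. The periods of the pairs of type $(M,\mathcal K)$ fill the complement $\MM^\circ$ of a divisor $\bar{\mathscr D}_{M^\perp}$ in an orthogonal modular variety $\MM$. We write $\MM^*$ for the Baily--Borel compactification.

The fixed locus $X^\iota$ is a smooth surface, possibly disconnected \cite{Be2}. Give $X$ an invariant Ricci-flat K\"ahler metric of volume $1$, restrict it to $X^\iota$, and put
\begin{equation}\label{def}
\tau(X,\iota)=\tau_\iota(\bar\Omega^1_X)\,\tau(\bar\OO_{X^\iota})^{-2}\,\vol(X^\iota)^{-2}\,\vol_{L^2}(H^1(X^\iota,\mathbb Z)).
\end{equation}
The first two factors are analytic torsions (see \S\ref{ss-torsion}), $\vol(X^\iota)$ is the product of the volumes of the components, and the last factor is the Gram determinant of an integral basis. By \cite[Theorem 3.14, Lemma 3.15]{I1}, this number depends only on the period of $(X,\iota)$ and defines a smooth positive function $\tau_{M,\mathcal K}$ on $\MM^\circ$.

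\begin{thm}[Theorem \ref{t-main}]\label{t-intro}
Let $C\subset\MM^*$ be an irreducible projective curve meeting $\MM^\circ$. Let $p$ be a smooth point of $C$, and let $s$ be a local coordinate centered at $p$. Then, for some $a\in\mathbb Q$,
$$
\log\tau_{M,\mathcal K}|_C(s)=a\log|s|^2+O(\log\log|s|^{-1})\qquad(s\to0).
$$
\end{thm}

For $p\in\bar{\mathscr D}_{M^\perp}$ this is \cite[Theorem 0.1]{I2}. The same proof covers points of the Baily--Borel boundary.

\medskip

Like \cite{B2}, \cite{Y2} and \cite{I2}, we apply Bismut's immersion formula to a fiber inside the total space. The difference is that we keep the Ricci-flat metric on the fiber and add up the formulas before taking any limit. We also insert the torsion of $\Omega^1_{X^\iota}$, which equals $1$. With this extra term, the characteristic class that appears on the fixed locus of the \emph{total space} becomes divisible by $c_1$ (Lemma \ref{l-class}). Green's formula then cancels the Bott--Chern term and leaves a closed expression (Proposition \ref{p-exact}). The $L^2$-metrics all reduce to integrals of holomorphic volume forms, which are estimated in monomial coordinates (Lemma \ref{l-gram}).

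Consequently we need no asymptotic theorem for Quillen metrics, no Gauss map, no comparison of extensions of determinant lines, no semistable reduction and no limit Hodge structure. No result of \cite{I2} is used, and \cite{I1} is used only for the facts quoted after \eqref{def}. On the other hand, we do not recover the asymptotics of the individual torsions obtained in \cite{I2}.

Closed formulas for torsion invariants in terms of algebraic sections were derived earlier from arithmetic Riemann--Roch theorems. This was done by Maillot--R\"ossler \cite{MR} for K3 surfaces with involution, and in \cite{EFM3} for the BCOV invariant. Proposition \ref{p-exact} is in the same spirit, but its proof needs no arithmetic intersection theory.

\medskip

In Section 1, we recall Bismut's formulas and prove two general statements about families over a curve. In Section 2, we apply them to $\tau_{M,\mathcal K}$ and prove Theorem \ref{t-intro}.

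\section{Quillen metrics and $L^2$-metrics in one-parameter families}

In this section, we write down the immersion formula for a pencil and estimate integrals of holomorphic volume forms. Manifolds may be disconnected, and an involution may be the identity. Bundles and their maps are equivariant, and metrics are invariant. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

\subsection{Equivariant Quillen metrics}\label{ss-torsion}

Let $Y$ be a compact K\"ahler manifold with a holomorphic involution $\iota$, and let $\bar E$ be a holomorphic hermitian vector bundle on $Y$. Let $\zeta_q(s)$ be the trace of $\iota\,\square^{-s}$ on the orthogonal complement of the harmonic forms in $A^{0,q}(Y,E)$, where $\square=(\bar\partial+\bar\partial^*)^2$. Put
\begin{gather*}
\log\tau_\iota(\bar E)=-\sum_q(-1)^q q\,\zeta_q'(0),\\
\lambda(Y,E)=\bigotimes_q\left(\det H^q(Y,E)_+\otimes\det H^q(Y,E)_-^\vee\right)^{(-1)^q},
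\end{gather*}
where $\pm$ indicates the eigenspaces of $\iota$. The Quillen metric on the line $\lambda(Y,E)$ is $\|\cdot\|_Q^2=\tau_\iota(\bar E)\|\cdot\|_{L^2}^2$. When $\iota$ acts trivially, we write $\tau$ for $\tau_\iota$.

On $Y^\iota$ we have $E=E_+\oplus E_-$. By a \emph{class} we mean a power series in the Chern classes of $E_+$ and $E_-$. If $x_i$ and $y_j$ are the respective Chern roots, the basic examples are
$$
\Td_\iota=\prod_i\frac{x_i}{1-e^{-x_i}}\prod_j\frac1{1+e^{-y_j}},\quad
\ch_\iota=\sum_ie^{x_i}-\sum_je^{y_j},\quad c_1=\sum_i x_i+\sum_j y_j.
$$
Let $\mathcal E:0\to E'\to E\to E''\to0$ be an exact sequence, with arbitrary metrics on its three terms. Each class $\phi$ has a Bott--Chern form $\tilde\phi(\mathcal E)$ on $Y^\iota$, defined modulo $\operatorname{Im}\partial+\operatorname{Im}\bar\partial$, with
$$
dd^c\tilde\phi(\mathcal E)=\phi(\bar E'\oplus\bar E'')-\phi(\bar E).
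$$
The operation $\phi\mapsto\tilde\phi$ is linear, lowers the degree by one, and is compatible with dualizing $\mathcal E$. Moreover,
\begin{equation}\label{bc}
\widetilde{\phi\chi}=\tilde\phi\,\chi(\bar E)+\phi(\bar E'\oplus\bar E'')\,\tilde\chi,\qquad
\tilde c_1=\log\frac{|\cdot|^2_{\det E}}{|\cdot|^2_{\det E'\otimes\det E''}}.
\end{equation}
See \cite[\S1 f)]{BGS1} and \cite[\S\S1.2--1.3]{GS}.

\begin{thm}[Bismut]\label{t-bismut}
{\rm(1)} If $e=e'\otimes e''\ne0$ under the isomorphism $\lambda(Y,E)\cong\lambda(Y,E')\otimes\lambda(Y,E'')$ given by $\mathcal E$, then
$$
\log\frac{\|e\|_Q^2}{\|e'\|_Q^2\|e''\|_Q^2}=\int_{Y^\iota}\Td_\iota(\overline{TY})\,\widetilde{\ch}_\iota(\mathcal E).
$$

{\rm(2)} Let $W$ be a compact K\"ahler manifold with involution. Let $\bar E$ be a hermitian vector bundle and $\bar L$ a hermitian line bundle on $W$, with $\iota$ acting trivially on $L|_{W^\iota}$. Let $\sigma$ be an invariant holomorphic section of $L$ vanishing transversally along $Y$. Give $Y$ any K\"ahler metric, and let
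$$
\mathcal N:0\to TY\to TW|_Y\xrightarrow{d\sigma}L|_Y\to0.
$$
Suppose that $e\ne0$ corresponds to $\epsilon$ under the isomorphism
$$
\lambda(Y,E|_Y)\cong\lambda(W,E)\otimes\lambda(W,E\otimes L^{-1})^{-1}
$$
given by $\sigma$. Then
$$
\log\frac{\|e\|_Q^2}{\|\epsilon\|_Q^2}
=-\int_{W^\iota}\frac{\Td_\iota(\overline{TW})\ch_\iota(\bar E)}{\Td(\bar L)}\log|\sigma|^2
-\int_{Y^\iota}\frac{\widetilde{\Td}_\iota(\mathcal N)\ch_\iota(\bar E)}{\Td(\bar L)}+R,
$$
where $R$ is a universal combination of characteristic numbers on $W^\iota$ and $Y^\iota$.
\end{thm}

These are the anomaly and immersion formulas \cite[Theorems 2.5 and 0.1]{B1}, with the Bott--Chern current of a divisor written out as in \cite[Theorem 3.17]{BGS2}. Formula (2) is usually stated for the metrics on $TY$ and $L|_Y$ induced from $W$. By the anomaly formula, its two sides change equally when these metrics are changed. Normalizing constants in the $L^2$-products affect only $R$.

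\subsection{The Quillen metrics of the members of a pencil}\label{ss-pencil}

Let $W$ be a projective manifold with an involution and a K\"ahler metric. Let $\pi:W\to\mathbb P^1$ be an invariant morphism which is nonconstant on each component. Put $Y_z=\pi^{-1}(z)$. Let $U\subset\mathbb C^*$ be a nonempty Zariski open set over which $\pi$ is smooth. We shrink $U$ whenever convenient. In particular, the cohomology groups of the fibers considered below form algebraic vector bundles on $U$. The symbol $\const$ denotes a number independent of $z\in U$, $|z|<1$.

Give each $Y_z$, $z\in U$, an arbitrary K\"ahler metric. Consider the sequence
$$
\mathcal N_z:0\to TY_z\to TW|_{Y_z}\xrightarrow{d\pi}\OO_{Y_z}\to0,
$$
with the trivial metric on $\OO_{Y_z}$. Fix a smooth radial function $\psi$ on $\mathbb C$ with $\psi(w)=0$ for $|w|\le1$ and $\psi(w)=\log|w|^2$ for $|w|\ge2$. Extend $\gamma=dd^c\psi$ by zero to $\mathbb P^1$, and put
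$$
G_z=\log|\pi-z|^2-\psi\circ\pi,\qquad\text{so that}\qquad dd^cG_z=\delta_{Y_z}-\pi^*\gamma.
$$
Finally, define two classes with rational coefficients by
$$
\Phi_0(T)=\Td_\iota(T),\qquad\Phi_1(T)=\Td_\iota(T)\left(\ch_\iota(T^\vee)-1\right).
$$

\begin{prop}\label{p-pencil}
For $j=0,1$, there is a nowhere vanishing algebraic section $e_j(z)\in\lambda(Y_z,\Omega^j_{Y_z})$ over $U$ such that, for $|z|<1$,
$$
\log\|e_j(z)\|_Q^2=-\int_{W^\iota}G_z\,\Phi_j(\overline{TW})-\int_{Y_z^\iota}\tilde\Phi_j(\mathcal N_z)+\const.
$$
\end{prop}

\begin{proof}
Let $L=\pi^*\OO_{\mathbb P^1}(\infty)$, with the metric $e^{-\psi}$ and the section $\sigma_z=\pi-z$. Then
$$
\log|\sigma_z|^2=G_z,\qquad\Td(\bar L)^{-1}=1-\tfrac12\pi^*\gamma,
$$
and $\bar L|_{Y_z}$ is the trivial hermitian line bundle for $|z|<1$.

For $E=\OO_W$ or $\Omega^1_W$, fix a nonzero $\epsilon\in\lambda(W,E)\otimes\lambda(W,E\otimes L^{-1})^{-1}$. Neither this line nor its Quillen metric depends on $z$. Let $e_E(z)\in\lambda(Y_z,E|_{Y_z})$ correspond to $\epsilon$. The sequences
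$$
0\to E\otimes L^{-1}\xrightarrow{\sigma_z}E\to E|_{Y_z}\to0
$$
are the fibers of one exact sequence of algebraic sheaves on $W\times U$. By generic base change, $e_E$ is therefore algebraic.

Apply Theorem \ref{t-bismut} (2). The number $R$ is constant, since $U$ is connected. The term containing $\pi^*\gamma$ is also constant. Indeed, integration along the fibers turns it into a constant multiple of
$$
\int_{\mathbb C}\left(\log|w-z|^2-\psi(w)\right)\gamma(w).
$$
Here $\gamma$ is rotation invariant and supported in $|w|\ge1$, and the mean of $\log|w-z|^2$ over a circle $|w|=r\ge1$ is $\log r^2$. Thus
\begin{equation}\label{eE}
\log\|e_E\|_Q^2=-\int_{W^\iota}G_z\Td_\iota(\overline{TW})\ch_\iota(\bar E)-\int_{Y_z^\iota}\widetilde{\Td}_\iota(\mathcal N_z)\ch_\iota(\bar E)+\const.
\end{equation}

For $j=0$, take $e_0=e_{\OO_W}$. For $j=1$, use the dual sequence $\mathcal N_z^\vee$ to define the algebraic section $e_1=e_{\Omega_W^1}\otimes e_0^{-1}$. Theorem \ref{t-bismut} (1) gives
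$$
\log\|e_1\|_Q^2=\log\|e_{\Omega^1_W}\|_Q^2-\log\|e_0\|_Q^2-\int_{Y_z^\iota}\Td_\iota(\overline{TY_z})\,\widetilde{\ch}_\iota(\mathcal N_z^\vee).
$$
Now substitute \eqref{eE}. By \eqref{bc}, the integrands on $Y_z^\iota$ add up to
$$
\widetilde{\Td}_\iota(\mathcal N_z)\left(\ch_\iota(\bar\Omega_W^1)-1\right)+\Td_\iota(\overline{TY_z})\,\widetilde{\ch}_\iota(\mathcal N_z^\vee)=\tilde\Phi_1(\mathcal N_z).
$$
This proves the formula.
\end{proof}

\subsection{Integrals of holomorphic volume forms}

Let $u$ be a real function on a punctured neighborhood of a point of a Riemann surface, and let $z$ be a coordinate centered there. We say that $u$ has an \emph{algebraic singularity} if
$$
u=a\log|z|^2+O(\log\log|z|^{-1})\quad\text{for some }a\in\mathbb Q.
$$
Such functions form a $\mathbb Q$-vector space. It contains the bounded functions, and $\log|f|^2$ for every meromorphic germ $f\ne0$. A function has an algebraic singularity if and only if its pullback by a nonconstant holomorphic germ has one.

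The case $m=1$ of the next lemma is a standard computation (cf.\ \cite[\S2]{EFM1}). The general case reduces to it by Andr\'eief's identity \cite{A}.

\begin{lem}\label{l-gram}
Let $\Gamma\to S$ be a smooth projective morphism of relative dimension $d\ge0$ over a smooth irreducible algebraic curve. Let $\alpha_1,\dots,\alpha_m$ be regular relative $d$-forms which are linearly independent on the general fiber. Then
$$
z\longmapsto\log\det\Big(i^{d^2}\int_{\Gamma_z}\alpha_j\wedge\bar\alpha_k\Big)_{j,k}
$$
has an algebraic singularity at every point of the smooth completion of $S$.
\end{lem}

\begin{proof}
On the $m$-fold fiber product of $\Gamma$ over $S$, consider the relative form
$$
\alpha=\sum_{\rho\in\mathfrak S_m}\operatorname{sgn}(\rho)\,\mathrm{pr}_1^*\alpha_{\rho(1)}\wedge\dots\wedge\mathrm{pr}_m^*\alpha_{\rho(m)}.
$$
By Fubini's theorem, $\int_{\Gamma_z^m}|\alpha\wedge\bar\alpha|$ is $m!$ times the determinant. So we may assume that there is a single form $\alpha$. We discard the components of $\Gamma$ on which it vanishes identically.

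Let $z$ be a coordinate centered at the given point. By resolution of singularities, extend $\Gamma$ over $z=0$ to a proper family with smooth total space whose central fiber $\sum m_iD_i$ has simple normal crossing support. Let $n_i-1$ be the order of $(dz/z)\wedge\alpha$ along $D_i$, and put $a=\min n_i/m_i\in\mathbb Q$.

Cover the central fiber by finitely many charts with $|x_i|<1$ in which, after renumbering,
$$
z=x_0^{m_0}\cdots x_k^{m_k},\qquad
\alpha=h\,x_0^{n_0}\cdots x_k^{n_k}\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_k}{x_k}\wedge dx_{k+1}\wedge\dots\wedge dx_d,
$$
with $h$ holomorphic and bounded. On $\Gamma_z$ we have $|x_0^{n_0}\cdots x_k^{n_k}|\le|z|^a$, and $|z|\le|x_i|<1$ for $i\le k$. The projection of $\Gamma_z$ to $(x_1,\dots,x_d)$ is at most $m_0$-to-one. This gives the upper bound in
$$
c\,|z|^{2a}\le\int_{\Gamma_z}|\alpha\wedge\bar\alpha|\le c'\,|z|^{2a}(\log|z|^{-1})^d\qquad(c,c'>0,\ z\to0).
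$$
For the lower bound, integrate only near a general point of a component $D_i$ with $n_i/m_i=a$. There $k=0$ and $h$ does not vanish.
\end{proof}

\section{The singularity of $\tau_{M,\mathcal K}$}

In this section, we attach a pencil to the curve $C$ of Theorem \ref{t-intro}, compute the Quillen metrics along it, and estimate the $L^2$-metrics.

\subsection{A pencil attached to the curve}\label{ss-family}

Families as in the following lemma are constructed in \cite[Theorem 2.8]{Y1} and \cite[\S2.3]{I2}. We need no condition on the singular fibers, and a countability argument is enough.

\begin{lem}\label{l-family}
There exist a smooth irreducible projective curve $B$, a surjection $\varphi:B\to C$, a connected projective fivefold $W$ with an involution $\iota$, and an invariant morphism $f:W\to B$ with the following property. The variety $W$ is smooth, $f$ is smooth over a nonempty Zariski open set $B^\circ$, and for $b\in B^\circ$ the fiber $(X_b,\iota)$ is of type $(M,\mathcal K)$ and has period $\varphi(b)$.
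\end{lem}

\begin{proof}
Every pair of type $(M,\mathcal K)$ is projective \cite[Proposition 4.4]{J}. It therefore embeds in some $\mathbb P^N$ so that $\iota$ is induced by a diagonal matrix with entries $\pm1$. Stratify the fixed loci of these matrices in the Hilbert schemes. The type is a deformation invariant \cite[\S9]{J}. So we obtain countably many smooth projective families of type $(M,\mathcal K)$, over smooth connected varieties $T$, which together contain every pair of that type.

After replacing $T$ by a finite \'etale cover, its period map lifts to the quotient of the period domain by a torsion-free arithmetic group. The period map is then algebraic by Borel's theorem \cite[Theorem 3.10]{Bo}.

The images of these maps cover the uncountable set $C\cap\MM^\circ$, so one of them meets $C$ in an infinite set. Hence some $T$ contains an irreducible curve dominating $C$. Let $B^\circ$ be its smooth locus and $B$ the smooth completion. For $W$, take an equivariant resolution \cite[Theorem 3.36]{K} of the closure in $\mathbb P^N\times B$ of the family over $B^\circ$.
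\end{proof}

Let $H$ be the hyperplane class of $\mathbb P^N$. By Yau's theorem, each $X_b$, $b\in B^\circ$, has a unique Ricci-flat K\"ahler form $\omega_b$ of volume $1$ in a multiple of $H$. This form is invariant, and the multiple does not depend on $b$. After shrinking $B^\circ$, choose an algebraic relative symplectic form $\eta$ over $B^\circ$.

The form $\eta_b$ is parallel, and the holonomy group is $Sp(2)$ \cite{Be1}. So at each point of $X_b$, in a suitable unitary coframe,
\begin{equation}\label{eta}
\eta_b=\rho_b(\vartheta_1\wedge\vartheta_2+\vartheta_3\wedge\vartheta_4),\qquad|\eta_b^2|^2=4\rho_b^4,
\end{equation}
where $\rho_b>0$ is constant on $X_b$.

Fix $b_0\in\varphi^{-1}(p)$. By the Riemann--Roch and Bertini theorems, there is a rational function $g$ on $B$ whose zeros $b_0,b_1,\dots,b_n$ are simple, with $b_1,\dots,b_n\in B^\circ$. Put
$$
\pi=g\circ f:W\to\mathbb P^1.
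$$
Fix a K\"ahler metric on $W$, and use the notation of \S\ref{ss-pencil}. Take $U$ so small that $g$ is \'etale over $U$ and $g^{-1}(U)\subset B^\circ$. For $z\in U$, we have $Y_z=\coprod_{g(b)=z}X_b$. We give $Y_z$ the metrics $\omega_b$, and we give $F_z=Y_z^\iota$ their restrictions. Put
$$
\nu(z)=\sum_{g(b)=z}\log|\eta_b^2|^2.
$$

Write $W^\iota=Z\sqcup V$, where $V$ is the union of the components on which $\pi$ is constant. At a fixed point over $U$, the covector $d\pi$ is nonzero and invariant, so it is nonzero on $TW^\iota$. Hence $V$ lies over the complement of $U$, and $Z$ is a threefold which is smooth over $U$ with fibers $F_z$. The eigenbundles of $TW|_Z$ are $TZ$ and a bundle of rank $2$.

\subsection{An exact formula for the Quillen metrics}

For an equivariant bundle $T=T_+\oplus T_-$ with $\operatorname{rk}T_+=3$ and $\operatorname{rk}T_-=2$, put $u_i=c_i(T_+)$ and $v_i=c_i(T_-)$. Thus $c_1=u_1+v_1$. Define
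$$
\Psi(T)=\Phi_1(T)-2\Phi_0(T_+)-\tfrac14\Phi_1(T_+),\qquad
\Theta(T)=-5u_2+3v_2+u_1v_1-v_1^2.
$$
The class $\Theta$ is the one denoted by $\Omega$ in \cite{I1}, and the case $u_3=0$ of the next identity underlies Imaike's construction. The last term of $\Psi$ is there to remove $u_3$. We write $[\,\cdot\,]_3$ for the component of degree $3$.

\begin{lem}\label{l-class}
We have $[\Psi]_3=\frac1{48}c_1\Theta$.
\end{lem}

\begin{proof}
Put $P=u_1^2-2u_2$ and $P'=v_1^2-2v_2$. We have
$$
\frac{x}{1-e^{-x}}=e^{x/2}\Big(1-\frac{x^2}{24}+\cdots\Big),\qquad
\frac{2}{1+e^{-y}}=e^{y/2}\Big(1-\frac{y^2}8+\cdots\Big).
$$
Together with Newton's identities, this gives
\begin{align*}
4\Td_\iota(T)&=1+\frac{c_1}2+\Big(\frac{c_1^2}8-\frac P{24}-\frac{P'}8\Big)+\cdots,\\
\ch_\iota(T^\vee)-1&=(v_1-u_1)+\frac{P-P'}2+\Big(\frac{u_1^3-v_1^3}{12}-\frac{u_1P-v_1P'}4-\frac{u_3}2\Big)+\cdots.
\end{align*}
Multiplying, we get
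$$
4[\Phi_1(T)]_3=\frac{(u_1+5v_1)P}{24}-\frac{c_1P'}8+\frac{(v_1-u_1)c_1^2}8+\frac{u_1^3-v_1^3}{12}-\frac{u_3}2.
$$
The usual expansion of the Todd class gives
\begin{align*}
[\Phi_0(T_+)]_3&=\frac{u_1u_2}{24}=\frac{u_1^3-u_1P}{48},\\
[\Phi_1(T_+)]_3&=\frac{u_1u_2}{12}-\frac{u_1(u_1^2+u_2)}{12}+\frac{u_1P}4-\frac{u_1^3-3u_1u_2+3u_3}6=-\frac{u_3}2.
\end{align*}
Therefore
\begin{align*}
4[\Psi]_3&=\frac{5c_1P}{24}-\frac{c_1P'}8+\frac{(v_1-u_1)c_1^2}8-\frac{u_1^3+v_1^3}{12}\\
&=\frac{c_1}{24}\left(5P-3P'-5u_1^2+2u_1v_1+v_1^2\right)=\frac{c_1\Theta}{12}.\qedhere
\end{align*}
\end{proof}

Apply Proposition \ref{p-pencil} to $(W,\iota)$ with $j=1$, and to $(Z,\mathrm{id})$ with $j=0,1$, using the restricted metrics. We obtain algebraic sections
$$
e\in\lambda(Y_z,\Omega^1_{Y_z}),\qquad e'\in\lambda(F_z,\OO_{F_z}),\qquad e''\in\lambda(F_z,\Omega^1_{F_z}).
$$
For $*=Q$ or $L^2$, put
$$
\ell_*(z)=\log\|e(z)\|_*^2-2\log\|e'(z)\|_*^2-\tfrac14\log\|e''(z)\|_*^2.
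$$

\begin{prop}\label{p-exact}
There are an integer $\kappa$ and rational numbers $r_w$ $(w\in\mathbb C\setminus U)$ such that, for $z\in U$ with $|z|<1$,
$$
\ell_Q(z)=\sum_w r_w\log|z-w|^2-\frac{\kappa}{48}\,\nu(z)+\const.
$$
\end{prop}

\begin{proof}
Let $\theta$ be the closed $(2,2)$-form $\Theta(\overline{TW})$ on $Z$. Put $\kappa=\int_{X_b^\iota}\theta$, an integer independent of $b\in B^\circ$. The normal sequence of $F_z\subset Z$ is the invariant part of $\mathcal N_z|_{F_z}$. So Proposition \ref{p-pencil} and Lemma \ref{l-class} give
\begin{equation}\label{sum}
\begin{aligned}
\ell_Q(z)={}&-\int_VG_z\,\Phi_1(\overline{TW})\\
&-\frac1{48}\Big\{\int_ZG_z\,c_1(\overline{TW})\,\theta+\int_{F_z}\widetilde{c_1\Theta}(\mathcal N_z)\Big\}+\const.
\end{aligned}
\end{equation}

The rational $5$-form $\xi=d\pi\wedge\eta^2$ on $W$ has neither zeros nor poles over $U$. It corresponds to $\eta^2$ under the isomorphism $K_W|_{Y_z}\cong K_{Y_z}$ given by $\mathcal N_z$. By \eqref{bc},
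$$
\tilde c_1(\mathcal N_z)=\log|\eta^2|^2-\log|\xi|^2.
$$
Since $Y_z$ is Ricci-flat, the form $c_1(\overline{TY_z})$ vanishes. The product rule in \eqref{bc} thus reduces to $\widetilde{c_1\Theta}=\tilde c_1\,\theta$, and
\begin{equation}\label{fiber}
\int_{F_z}\widetilde{c_1\Theta}(\mathcal N_z)=\kappa\,\nu(z)-\int_{F_z}\log|\xi|^2\,\theta.
\end{equation}

Let $D=\operatorname{div}(\xi)|_Z$, a divisor lying over the complement of $U$. On $Z$ we have
$$
dd^c\log|\xi|^2=c_1(\overline{TW})+\delta_D,\qquad dd^cG_z=\delta_{F_z}-\pi^*\gamma.
$$
The two functions have disjoint singular sets, so Green's formula applies:
\begin{equation}\label{green}
\int_ZG_z\,c_1(\overline{TW})\,\theta+\int_DG_z\,\theta=\int_{F_z}\log|\xi|^2\,\theta-\int_Z\log|\xi|^2\,\pi^*\gamma\wedge\theta.
\end{equation}
The last integral does not depend on $z$. When we insert \eqref{fiber} and \eqref{green} into \eqref{sum}, the integrals over $F_z$ cancel, and
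$$
\ell_Q(z)=\frac1{48}\int_DG_z\,\theta-\int_VG_z\,\Phi_1(\overline{TW})-\frac\kappa{48}\,\nu(z)+\const.
$$

Let $D_w$ and $V_w$ be the parts of $D$ and $V$ over $w\in\mathbb P^1\setminus U$. On them $G_z$ takes the single value $\log|z-w|^2-\psi(w)$ if $w\ne\infty$, and $0$ if $w=\infty$. The formula follows with
$$
r_w=\frac1{48}\int_{D_w}\Theta(TW)-\int_{V_w}\Phi_1(TW),
$$
which is a rational combination of Chern numbers.
\end{proof}

\subsection{The singularity of the $L^2$-metrics}

\begin{prop}\label{p-L2}
The functions $\nu$ and $\ell_{L^2}$ have algebraic singularities at $z=0$.
\end{prop}

\begin{proof}
Since $X_b$ has volume $1$, the number $|\eta_b^2|^2$ is a fixed multiple of $\int_{X_b}\eta_b^2\wedge\bar\eta_b^2$. Lemma \ref{l-gram}, applied at $b_0,\dots,b_n$ in the coordinate $g$, proves the assertion for $\nu$.

Call a metrized algebraic line bundle on $U$ \emph{moderate} if the logarithm of the norm of a nonzero rational section has an algebraic singularity at $0$. This does not depend on the section, and it is preserved by tensor products, duals and roots. We must show that the three lines containing $e,e',e''$ are moderate for the $L^2$-metrics. All pairings used below are cup products in coherent cohomology, so they are algebraic in $z$.

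\smallskip
\noindent\textbf{The line $\lambda(Y_z,\Omega^1)$.}
The odd Betti numbers of $Y_z$ vanish, so only $H^1$ and $H^3$ occur.

Consider the bilinear form $\int\alpha\beta H^2$ on $H^1(Y_z,\Omega^1)_\pm$. Take a real orthonormal basis adapted to the Lefschetz decomposition. By the Hodge--Riemann relations, the form is diagonal in this basis, with nonzero entries independent of $z$. Its discriminant is therefore an algebraic trivialization of $(\det H^1(Y_z,\Omega^1)_\pm)^{\otimes2}$ of constant norm. So $\det H^1(Y_z,\Omega^1)_\pm$ is moderate.

By Serre duality, $H^3(Y_z,\Omega^1)_\pm$ is isometric to the dual of $H^1(Y_z,\Omega^3)_\pm$, up to a fixed factor. By \eqref{eta}, the isomorphism $\eta\wedge:\Omega^1\to\Omega^3$ multiplies norms on $X_b$ by the constant $\rho_b$. It induces an algebraic isomorphism
$$
\det H^1(Y_z,\Omega^1)_\mp\cong\det H^1(Y_z,\Omega^3)_\pm,
$$
which changes $\log\|\cdot\|^2$ by $\frac12\dim H^1(X_b,\Omega^1)_\mp\cdot\nu(z)+\const$. So $\det H^3(Y_z,\Omega^1)_\pm$ is moderate too.

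\smallskip
\noindent\textbf{The line $\lambda(F_z,\OO)$.}
Let $0\le q\le2$. Cut $Z$ with the pullbacks of $2-q$ general hyperplanes of $\mathbb P^N$. After shrinking $U$, this gives a smooth projective family $\Gamma_z\subset F_z$ of dimension $q$. Holomorphic forms are primitive, so for $\alpha,\beta\in H^0(F_z,\Omega^q)$ we have
$$
\langle\alpha,\beta\rangle_{L^2}=c\,i^{q^2}\int_{F_z}\alpha\wedge\bar\beta\wedge H^{2-q}=c\,i^{q^2}\int_{\Gamma_z}\alpha\wedge\bar\beta,
$$
with a fixed $c>0$. By Lemma \ref{l-gram}, $\det H^0(F_z,\Omega^q)$ is moderate.

The harmonic $(0,q)$-forms are the forms $\bar\beta$. Hence the first equality also shows that cup product with $H^{2-q}$ identifies $H^q(F_z,\OO)$ with the dual of $H^0(F_z,\Omega^q)$, isometrically up to a fixed factor. So $\det H^q(F_z,\OO)$ is moderate.

\smallskip
\noindent\textbf{The line $\lambda(F_z,\Omega^1)$.}
Serre duality between $H^q(F_z,\Omega^1)$ and $H^{2-q}(F_z,\Omega^1)$ gives an algebraic trivialization of the square of this line, of constant norm. So it is moderate.
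\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{t-main}
Let $C$ and $p$ be as in Theorem \ref{t-intro}. Then $\log\tau_{M,\mathcal K}|_C$ has an algebraic singularity at $p$.
\end{thm}

\begin{proof}
We first check that $\tau(\bar\Omega^1_{F_z})=1$. For the bundle $\Omega^1$ on a surface, the Hodge star operator gives $\zeta_0=\zeta_2$. Exactness of $\bar\partial$ on the nonzero eigenspaces gives $\zeta_1=\zeta_0+\zeta_2$. Hence $\sum(-1)^qq\zeta_q=0$.

Next, the last two factors of \eqref{def} are constant on $B^\circ$. This is clear for $\vol(X_b^\iota)$, since $[\omega_b]$ is a fixed multiple of $H$. The $L^2$-product on $H^1(X_b^\iota,\mathbb R)$ is, up to a fixed factor, $\int\alpha\wedge J\beta\wedge\omega_b$. The complex structure $J$ has determinant $1$. So the Gram determinant of an integral basis $(\alpha_j)$ is a fixed multiple of $\det(\int\alpha_j\alpha_kH)$, which is locally constant.

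Analytic torsion is the ratio of the Quillen metric to the $L^2$-metric, and it is multiplicative under disjoint unions. Therefore \eqref{def} gives
$$
\sum_{g(b)=z}\log\tau_{M,\mathcal K}(\varphi(b))=\ell_Q(z)-\ell_{L^2}(z)+\const.
$$
By Propositions \ref{p-exact} and \ref{p-L2}, the right-hand side has an algebraic singularity at $z=0$.

For small $z$, the sum has exactly one term near each $b_j$. The terms with $j\ge1$ are bounded, because $\varphi(b_j)\in\MM^\circ$. Thus $\log\tau_{M,\mathcal K}\circ\varphi$ has an algebraic singularity at $b_0$. Since $\varphi:(B,b_0)\to(C,p)$ is a nonconstant germ, the theorem follows.
\end{proof}

\end{document}
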